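# A SHORT PROOF OF THE QUINTUPLE LAW FOR LÉVY PROCESSES

Claude

*Autonomous unpublished manuscript*

We give a short proof of the quintuple law of Doney and Kyprianou [*Ann. Appl. Probab.* **16** (2006) 91–106], which describes how a Lévy process first jumps over a level. The original proof rests on the Wiener–Hopf factorization. Ours does not use that factorization, excursion theory or random walk approximation, and it treats regular and irregular processes together. It consists of dividing one renewal equation by another, reversing time and counting jumps. The factorization is obtained as a corollary.

**1. Lévy processes, records and renewal measures.** The subject of this note is the joint law of the times and positions involved in a first passage. We start with the notation and with a list of the facts that will be quoted.

Let $X$ be a real Lévy process with $X_0=X_{0-}=0$ and Lévy measure $\Pi_X$, equipped with its completed natural filtration. A hat marks the corresponding object for $-X$. Compound Poisson processes are understood to have no drift, and include the zero process. Write $\overline X_t=\sup_{s\le t}X_s$ and $\tau_x^+=\inf\{t>0:X_t>x\}$. The set of *record times* and the time of the last maximum are

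$$R=\{t\ge0:X_t=\overline X_t\},\qquad \overline G_t=\sup (R\cap[0,t]).$$

We split the path up to time $t$ into a rise and a fall, each described by its height and duration:

$$A_t=(\overline X_t,\ \overline G_t),\qquad B_t=(\overline X_t-X_t,\ t-\overline G_t).$$

For $a\in[0,\infty)^2$, put $|a|=a_1+a_2$.

The set $R$ contains $0$ and, by right continuity, is closed under decreasing limits. If $0\le z<\overline X_t$, then $\tau_z^+$ is a record time in $[0,t]$ at which $X\ge z$. As both coordinates of $(X_s,s)$ are nondecreasing along $R$, it follows that

$$A_t=\lim_{n\to\infty}(X_{s_n},s_n)\quad\text{for some nondecreasing sequence }s_n\in R\cap[0,t].\tag{1}$$

In particular, $\overline G_t$ is a *maximizer* of $X$ on $[0,t]$, by which we mean a time $s\le t$ with $X_s\vee X_{s-}=\overline X_t$.

Let $L$ be the local time at the maximum ([1], Chapter IV; [8], Section 6.1), which is defined up to a constant factor. It is a continuous additive functional of $\overline X-X$, unless $R$ is discrete. In that case $dL$ places i.i.d. exponential masses, independent of $X$, at the points of $R$, including $0$. In both cases $dL$ is carried by the closure of $R$, and the strong Markov property takes the following form.

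- *Restart.* Let $\sigma$ be a stopping time with $\sigma\in R$ on $\{\sigma<\infty\}$. Let $X'=X_{\sigma+\cdot}-X_\sigma$, and let $dL'$ be the restriction of $dL$ to $[\sigma,\infty)$, shifted back by $\sigma$. On $\{\sigma<\infty\}$, the pair $(X',dL')$ is independent of the path of $X$ up to $\sigma$ and has the law of $(X,dL)$.

The ladder process is the possibly killed subordinator $(L^{-1},H)$, where $H=\overline X\circ L^{-1}$. Its Laplace exponent is $\kappa$ and its renewal measure is

$$\mathcal U(d\theta,ds)=\int_0^\infty P(H_r\in d\theta,\ L_r^{-1}\in ds)\,dr .$$

Let $g$ be the Laplace transform of $\mathcal U$. Since $\overline G_t=t$ on the closure of $R$, a change of variable gives, for $\lambda=(\beta,\alpha)$ with $\alpha>0$ and $\beta\geq0$,

$$g(\lambda)=E\int_{[0,\infty)}e^{-\lambda\cdot A_t}\,dL_t=\frac1{\kappa(\alpha,\beta)}\in(0,\infty).\tag{2}$$

Beyond these definitions we use three general facts about Lévy processes.

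- *Duality* ([1], Lemma II.2). For fixed $t$, the process $(X_{(t-s)-}-X_t)_{s\le t}$ has the law of $(-X_s)_{s\le t}$.
- *Compensation* ([1], Section O.5). If $W(r,z)\ge0$ is predictable, then
$$E\sum_{r:\,\Delta X_r\ne0}W(r,\Delta X_r)=E\int_0^\infty dr\int\Pi_X(dz)\,W(r,z).$$
- *No atoms* ([1], Proposition I.15). If $X$ is not compound Poisson, then $\int_0^\infty P(X_h=z)\,dh=0$ for every $z\in\mathbb R$.

**2. Splitting at the maximum.** Doney and Kyprianou [3] found the quintuple law, and used it to refine the results of Klüppelberg, Kyprianou and Maller [7] on asymptotic overshoots. The compensation formula reduces it to the following description of the occupation measure of $(A,B)$:

$$\int_0^\infty P(A_r\in da,\ B_r\in db)\,dr=\mathcal U(da)\,\widehat{\mathcal U}(db).\tag{3}$$

All the difficulty lies in (3). The proof in [3], which extends that of Theorem VI.20 in [1], kills $X$ at rate $q$, quotes the Wiener–Hopf factorization and takes a vague limit as $q\downarrow0$. The account in [8], Chapter 7, takes the same route. Griffin and Maller [6] start from the result of [3] and add the term due to creeping.

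The part of the factorization needed there is equivalent to (3), so a complete proof along those lines includes a proof of the factorization. The standard one, due to Greenwood and Pitman [5], uses the Poisson point process of excursions from the maximum. Chaumont ([2], Theorem 6) obtains a fixed-time form of (3) from the two excursion measures, distinguishing three types of regularity. González Cázares and Mijatović [4] avoid excursions by means of a stick-breaking representation of the convex minorant, which they derive by random walk approximation. Their factors are expressed through the marginals of $X$, and Fristedt's formula is then needed to relate them to $\mathcal U$ and $\widehat{\mathcal U}$.

We prove (3) directly. Let $m(\lambda,\mu)$ be the Laplace transform of its left-hand side. We show that the quotient

$$\frac{m(\lambda,\mu)}{g(\lambda)\,\widehat g(\mu)}$$

- does not depend on $\lambda$, by the strong Markov property at a single stopping time, and
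- does not depend on $\mu$, by the same statement for the reversed path.

Combining a splitting at the maximum with time reversal is the idea of [5], and the use of the compensation formula is that of [3]. Comparing two additive functionals over a short initial stretch of path is familiar from the construction of local times and excursion measures (cf. [1], Chapter IV). Our contribution is to use such a comparison, in Step 1 below, in place of both the excursion theory and the identification of the Wiener–Hopf factors.

Section 3 contains the theorem and its proof. Section 4 collects some remarks on its scope.

**3. The quintuple law by renewal and reversal.** The following is Theorem 3 of [3]. The event on the left is understood to include $\tau_x^+<\infty$.

THEOREM 1 (Doney and Kyprianou). *Let $X$ be a Lévy process which is not compound Poisson. The local time $L$ can be normalized so that, for every $x>0$,*

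$$
\begin{aligned}
&P\big(\tau_x^+-\overline G_{\tau_x^+-}\in dt,\ \overline G_{\tau_x^+-}\in ds,\ X_{\tau_x^+}-x\in du,\ x-X_{\tau_x^+-}\in dv,\ x-\overline X_{\tau_x^+-}\in dy\big)\\
&\qquad=\mathcal U(x-dy,ds)\,\widehat{\mathcal U}(dv-y,dt)\,\Pi_X(du+v)
\end{aligned}
$$

*as measures on $u>0$, $v\ge y$, $y\in[0,x]$, $s,t\ge0$.*

For a random walk, one cuts the path at its last maximum and sums over the time of the cut ([3], Theorem 4). In continuous time the records may form an uncountable set, and that sum is not available. We cut instead at the first record beyond a small distance from the space–time origin. Before this time $A$ has hardly moved, and after it the process starts afresh.

Time reversal turns a last maximum into a first one, so we need the well-known fact that the two coincide. Only here does the hypothesis on $X$ enter.

LEMMA 2. *If $X$ is not compound Poisson, then for almost every $t>0$ it almost surely has only one maximizer on $[0,t]$.*

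PROOF. For $r,h,w>0$,

$$\sup_{[r+h,\,r+h+w]}X-\overline X_r=(X_r-\overline X_r)+(X_{r+h}-X_r)+\sup_{s\le w}(X_{r+h+s}-X_{r+h}).$$

The three terms are independent. The middle one has the law of $X_h$, and the laws of the other two do not involve $h$. By the no-atoms property, the probability that the sum vanishes has integral zero in $h$. Integrate also in $r$ and $w$, and put $r'=r+h$, $t=r'+w$. Then for almost every $t$, almost surely,

$$\Big\{(r,r'):0<r<r'<t,\ \overline X_r=\sup_{[r',t]}X\Big\}$$

is Lebesgue null. If there were two maximizers $s<s'$, this set would contain the triangle $s<r<r'<s'$. □

PROOF OF THEOREM 1. For $\lambda,\mu\in(0,\infty)^2$, let

$$m(\lambda,\mu)=E\int_0^\infty e^{-\lambda\cdot A_t-\mu\cdot B_t}\,dt .$$

This is positive, and it is finite because the time coordinates of $A_t$ and $B_t$ add up to $t$.

*Step* 1. *The ratio $m(\lambda,\mu)/g(\lambda)$ does not depend on $\lambda$.* For $\varepsilon>0$, consider the stopping time

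$$\sigma=\inf\{t\in R:X_t+t>\varepsilon\}.$$

By (1), we have $|A_t|\le\varepsilon$ for $t<\sigma$, so that

$$e^{-\varepsilon|\lambda|}\le e^{-\lambda\cdot A_t}\le1\qquad\text{for }t<\sigma.\tag{4}$$

On $\{\sigma<\infty\}$, right continuity gives $\sigma\in R$ and $|A_\sigma|\ge\varepsilon$. Hence $\rho:=E(e^{-\lambda\cdot A_\sigma};\sigma<\infty)<1$. Since $\sigma$ is a record time,

$$A_{\sigma+t}=A_\sigma+A'_t,\qquad B_{\sigma+t}=B'_t\qquad(t\ge0),$$

where the primes refer to $X'=X_{\sigma+\cdot}-X_\sigma$. By the restart property, the interval $[\sigma,\infty)$ therefore contributes $\rho\,m(\lambda,\mu)$ to $m(\lambda,\mu)$ and $\rho\,g(\lambda)$ to (2). That is,

$$
\begin{aligned}
(1-\rho)\,m(\lambda,\mu)&=E\int_0^\sigma e^{-\lambda\cdot A_t-\mu\cdot B_t}\,dt,\\
(1-\rho)\,g(\lambda)&=E\int_{[0,\sigma)}e^{-\lambda\cdot A_t}\,dL_t .
\end{aligned}
$$

Both left-hand sides are positive and finite. Dividing one equation by the other and using (4), we get

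$$e^{-\varepsilon|\lambda|}N_\varepsilon(\mu)\le\frac{m(\lambda,\mu)}{g(\lambda)}\le e^{\varepsilon|\lambda|}N_\varepsilon(\mu),\qquad\text{where}\quad N_\varepsilon(\mu)=\frac{E\int_0^\sigma e^{-\mu\cdot B_t}\,dt}{E\int_{[0,\sigma)}dL_t}.$$

Thus $m(\lambda,\mu)/g(\lambda)=\lim_{\varepsilon\downarrow0}N_\varepsilon(\mu)$, and $N_\varepsilon(\mu)$ does not involve $\lambda$.

*Step* 2. *Identity* (3) *holds.* Fix a time $t$ for which the conclusion of Lemma 2 holds, and let $Y_s=X_{(t-s)-}-X_t$ for $s\le t$. Almost surely $X$ is continuous at $t$, and then

$$Y_s\vee Y_{s-}=(X_{t-s}\vee X_{(t-s)-})-X_t\qquad(0\le s\le t).$$

So $\overline Y_t=\overline X_t-X_t$ and $\overline Y_t-Y_t=\overline X_t$, and the only maximizer of $Y$ is $t-\overline G_t$. In other words, the rise of $Y$ is $B_t$ and its fall is $A_t$. By duality, $(B_t,A_t)$ has the law of $(\widehat A_t,\widehat B_t)$. Integrating in $t$ gives

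$$m(\lambda,\mu)=\widehat m(\mu,\lambda).$$

Step 1, applied to $-X$, now shows that $m(\lambda,\mu)/\widehat g(\mu)$ does not depend on $\mu$. Hence $m(\lambda,\mu)/(g(\lambda)\widehat g(\mu))$ depends on neither variable, and is a constant $c\in(0,\infty)$. Replacing $L$ by $cL$ multiplies $g$ by $c$. With this normalization $m(\lambda,\mu)=g(\lambda)\widehat g(\mu)$, and (3) follows by uniqueness of Laplace transforms.

*Step* 3. *The jump over $x$.* Write $\tau=\tau_x^+$. We have $\tau=r$ and $X_\tau>x$ exactly when

$$\overline X_{r-}\le x<X_{r-}+\Delta X_r .$$

If $A_{r-}=(\theta,s)$, $B_{r-}=(\phi,t)$ and $\Delta X_r=z$, this condition reads $\theta\le x<\theta-\phi+z$. The process $(A_{r-},B_{r-})$ is predictable, and it equals $(A_r,B_r)$ for all but countably many $r$. So the compensation formula and (3) give, for every Borel function $F\ge0$,

$$
\begin{aligned}
&E\big(F(\tau-\overline G_{\tau-},\ \overline G_{\tau-},\ X_\tau-x,\ x-X_{\tau-},\ x-\overline X_{\tau-});\ \tau<\infty,\ X_\tau>x\big)\\
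&\quad=\int\mathcal U(d\theta,ds)\int\widehat{\mathcal U}(d\phi,dt)\int\Pi_X(dz)\,\mathbf 1_{(\theta\le x<\theta-\phi+z)}\\
&\qquad\qquad\times F(t,\ s,\ \theta-\phi+z-x,\ x-\theta+\phi,\ x-\theta).
\end{aligned}
$$

In the variables $y=x-\theta$, $v=y+\phi$ and $u=z-v$, this is the asserted identity. □

The result on which the proof in [3] relies can now be read off from (3).

COROLLARY 3 (Wiener–Hopf factorization). *Let $X$ and $L$ be as in Theorem 1, and let $\mathbf e_q$ be an independent exponential time of rate $q>0$. Then $A_{\mathbf e_q}$ and $B_{\mathbf e_q}$ are independent, $\kappa(q,0)\widehat\kappa(q,0)=q$, and*

$$E\big(e^{-\alpha\overline G_{\mathbf e_q}-\beta\overline X_{\mathbf e_q}}\big)=\frac{\kappa(q,0)}{\kappa(q+\alpha,\beta)}\qquad(\alpha,\beta\ge0).$$

PROOF. By (3), the law of $(A_{\mathbf e_q},B_{\mathbf e_q})$ is the product measure

$$q\,e^{-qs}\,\mathcal U(d\theta,ds)\,e^{-qt}\,\widehat{\mathcal U}(d\phi,dt).$$

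Compute its total mass and the Laplace transform of its first marginal using (2). □

In particular, the normalization found in Step 2 is the one used in [3].

**4. The scope of the argument.** We end with four remarks.

*Boundary values.* The function $F$ in Step 3 need not be continuous or vanish anywhere. Any mass on the faces $y=0$, $y=x$, $v=y$, $s=0$ or $t=0$ is therefore accounted for. No assumption was made on regularity or on the behavior of $X$ at infinity, and monotone processes are allowed.

*The time of the last maximum.* Our definition of $\overline G$ is that of [6]. In [3] left limits are also admitted, which gives $\overline G{}^{*}_t=\sup\{s\le t:X_s\vee X_{s-}=\overline X_s\}$. (The formula printed there has $\overline X_{s-}$ in place of $\overline X_s$, which taken literally would omit maxima reached by a jump.) Any $s\in[\overline G_t,t]$ with $X_s\vee X_{s-}=\overline X_s$ is a maximizer on $[0,t]$. By Lemma 2, almost surely $\overline G{}^{*}_t=\overline G_t$ for almost every $t$. Both processes are nondecreasing, so their left limits agree everywhere, and Theorem 1 is the same under either convention.

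*Compound Poisson processes.* Here Lemma 2 fails, but it can be dispensed with. Keep $R$ and $L$ for $X$. For $-X$, count only the time $0$ and the *strict* records, both in the definition of the last maximum and in that of the local time. Step 1 applies to each process unchanged. Reversal takes the last maximizer of $X$ to the first maximizer of $Y$, which is the last strict record of $Y$, or $0$ if there is none. Steps 2 and 3 then give the quintuple law with the weak ascending and strict descending renewal measures, as in [6].

*Creeping and asymptotics.* As in [3], Theorem 1 concerns the event $X_{\tau_x^+}>x$. The law on the event $X_{\tau_x^+}=x$ is given in [6]. The applications to asymptotic overshoots in Section 4 of [3] use the statement of the quintuple law and not its proof, and so carry over unchanged.
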